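# Sine-kernel statistics for the steady state of a random Lindblad generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the steady state $\rho$ of the Lindblad generator

$$Y\mapsto -i[H,Y]+\frac1r\sum_{k=1}^r\Big(x_kYx_k^*-\tfrac12\{x_k^*x_k,Y\}\Big)$$

for a Hermitian $(N\times N)$-matrix $H$ of bounded norm and any fixed number $r\ge2$ of independent complex Ginibre matrices. It is shown that the eigenvalues of $N\rho$ stay in a compact subset of $(0,\infty)$. If $H$ has a limiting spectral distribution, then $N\rho$ has an absolutely continuous one, and its gaps, averaged over the spectrum, follow the sine process (see Theorem 2.4). In particular, ratios of consecutive gaps have GUE statistics (see Corollary 2.5), as observed numerically in [SRP20]. The Hamiltonian may be deterministic or zero, and no parameter needs to be small.

## 1 Introduction

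For a closed quantum system, chaos is commonly detected by comparing the eigenvalue gaps of the Hamiltonian with those of a random matrix (cf. [BGS84]). A Markovian open system instead evolves by

$$\dot\rho_t=-i[H,\rho_t]+\sum_k\Big(L_k\rho_tL_k^*-\tfrac12\{L_k^*L_k,\rho_t\}\Big)\tag{1.1}$$

for jump operators $L_k$ (cf. [Lin76]), and typically relaxes to a steady state $\rho$. The paper [PZ13] proposed that the gaps of $\rho$ have random matrix statistics unless the steady state is exactly solvable.

Generic open systems are modeled by drawing $H$ and $L_k$ at random (cf. [Can19, Den19, SRP20] and the survey [SRD26]). For Ginibre jump operators, the simulations in [SRP20] show Poisson statistics for $\rho$ at very weak dissipation and random matrix statistics at stronger dissipation. Related work on quadratic fermionic models includes [Cos23, PB26]. No proof of random matrix statistics for $\rho$ appears to be available. The difficulty is that $\rho$ is only defined implicitly, as the null vector of a non-normal operator on a space of dimension $N^2$.

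Theorem 2.4 will prove these statistics for every fixed number $r\ge2$ of complex jump operators and every fixed positive dissipation strength, measured relative to $\|H\|$.

The proof rests on three results, which are stated in Section 3:

- a criterion for sine statistics in terms of a one-sided bound on the Hessian of a smoothed log-density (see Theorem 3.2),
- a Cramér–Rao argument which gives this bound for non-degenerate functions of Gaussian matrices (see Theorem 3.3),
- a stability argument which shows that the steady state is non-degenerate (see Theorem 3.4).

### 1.1 Model and notation

Let $\mathbb H$ be the space of Hermitian $(N\times N)$-matrices with $\langle A,B\rangle=\operatorname{tr}(AB)$, and let $\mathbb H_0$ be its traceless subspace. The traceless part of $Y$ is written $Y^\circ$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. For real-linear maps between Euclidean spaces, $\|\cdot\|_{\rm Op}$ and $\|\cdot\|_{\rm HS}$ are the operator and Hilbert–Schmidt norms.

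Regard $\mathbb X=(\mathbb C^{N\times N})^r$ as a real Euclidean space with $|x|^2=\sum_k\|x_k\|_F^2$. A *Ginibre tuple* $x\in\mathbb X$ has density proportional to $e^{-N|x|^2}$. A GUE matrix $G\in\mathbb H$ has density proportional to $e^{-N\|G\|_F^2/2}$. Define

$$\mathcal L_x(Y):=-i[H,Y]+\frac1r\sum_{k=1}^r\Big(x_kYx_k^*-\tfrac12\{x_k^*x_k,Y\}\Big).\tag{1.2}$$

This operator maps $\mathbb H$ into $\mathbb H_0$, and $e^{t\mathcal L_x}$ preserves positivity. The symbol $\mathcal L_x^{-1}$ always refers to the restriction to $\mathbb H_0$. When this inverse exists, there is a unique $S=S(x)\in\mathbb H$ with

$$\mathcal L_x(S)=0\quad\text{and}\quad\operatorname{tr}S=N,$$

and $\rho=S/N$ is the unique steady state. Otherwise set $S:=1$.

The eigenvalues of $X\in\mathbb H$ are $\lambda_1(X)\le\dots\le\lambda_N(X)$, and its gaps are $g_i(X)=\lambda_{i+1}(X)-\lambda_i(X)$. Its empirical spectral distribution is abbreviated ESD. *With high probability* means with probability tending to one. Positive constants $c,C$ may change between lines and depend only on the fixed parameters $r,\kappa,K$ introduced below.

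### 1.2 The free steady state

Let $(\mathcal A,\tau)$ be a von Neumann algebra with a faithful tracial state. Suppose it is generated by a self-adjoint $h$ and standard circular elements $z_1,\dots,z_r$, all free (cf. [VDN92]). Define $\mathcal L$ by (1.2) with $(h,z)$ in place of $(H,x)$, and put

$$\Gamma:=\frac1r\sum_kz_k^*z_k,\qquad J:=ih+\frac\Gamma2,\qquad\mathcal T(Y):=\frac1r\sum_kz_kYz_k^*.$$

The Marchenko–Pastur law gives $(1-r^{-1/2})^2\le\Gamma\le4$. For $r\ge2$, the completely positive maps

$$\mathcal R(Y):=\int_0^\infty e^{-sJ}Ye^{-sJ^*}ds\quad\text{and}\quad\mathcal E:=\mathcal T\mathcal R$$

are therefore bounded. They satisfy

$$\mathcal R(\Gamma)=1,\qquad\tau\circ\mathcal E=\tau,\qquad\mathcal L\mathcal R=\mathcal E-\mathrm{Id}.\tag{1.3}$$

Section 6 contains the proof of the next result.

**Theorem 1.1** (Free steady state). *Let $r\ge2$ and $\|h\|\le\kappa$.*

a) *The elements $\sigma_m:=\mathcal E^m(1)$ converge in norm to some $\sigma$, and $c\le\mathcal R(\sigma)\le C$. The element $S_\infty:=\mathcal R(\sigma)/\tau(\mathcal R(\sigma))$ satisfies $\mathcal L(S_\infty)=0$.*

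b) *For each $m\ge1$ there is a self-adjoint $*$-polynomial $P_m$, depending only on $m,r,\kappa$, with degree at most $Cm^2$ and coefficients bounded by $e^{Cm^2}$, such that*

$$\|P_m(h,z)-\mathcal R(\sigma)\|+\|\mathcal L(P_m(h,z))\|\le Cr^{-m/2}.\tag{1.4}$$

### 1.3 Known universality results

Sine statistics are known for matrices with an independent Gaussian component (cf. [Joh01, Shc09]), for Wigner matrices (cf. [EY17]) and for matrices with decaying correlations (cf. [EKS19]). Approximate transport maps cover invariant ensembles and polynomials close to a single GUE matrix (cf. [BFG15, FG16]). An approach through loop equations is developed in [BH26]. The steady state has no evident Gaussian component, correlation decay or tractable density, so these results do not apply to it directly. The proof below also uses a transport map, but it requires no local law.

## 2 Main results

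**Assumption 2.1.**

- (A1) The number $r\ge2$ is fixed. The tuple $x$ is a Ginibre tuple, or consists of the traceless parts of a Ginibre tuple.
- (A2) The matrices $H=H_N\in\mathbb H$ are deterministic with $\|H_N\|\le\kappa$.
- (A3) The ESD of $H_N$ converges weakly to the distribution of $h$.

**Remark 2.2** (Scope of the assumptions). By conditioning, the results extend to any fixed multiple of an independent GUE matrix $H$, which gives the complex model of [SRP20]. A fixed factor in front of the sum in (1.2) may be absorbed into $H$.

The case $r=1$ is not covered, since $\Gamma$ is then not invertible. The arguments also leave open real jump operators, the regime $\|H\|\to\infty$ in which Poisson statistics are seen, and the deterministic spin chains of [PZ13].

**Definition 2.3** (Gap statistics). Fix $q\in\mathbb N$. Let $\xi_1,\dots,\xi_q$ be the first $q$ gaps to the right of the origin under the Palm measure of the sine process with intensity one. For bounded continuous $\phi:\mathbb R^{q+1}\to\mathbb R$, $X\in\mathbb H$ and a probability density $f$, define

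$$\Lambda_X(\phi):=\frac1N\sum_{i=1}^{N-q}\phi\big(\lambda_i(X),Ng_i(X),\dots,Ng_{i+q-1}(X)\big),$$

$$\Lambda_f(\phi):=\int_{\{f>0\}}f(\lambda)\,\mathbb E\,\phi\Big(\lambda,\frac{\xi_1}{f(\lambda)},\dots,\frac{\xi_q}{f(\lambda)}\Big)d\lambda.$$

**Theorem 2.4** (Sine statistics of the steady state). *Suppose (A1)–(A3) hold.*

a) *With high probability, the steady state $\rho$ is unique and $c\le N\rho\le C$.*

b) *The distribution of $S_\infty$ has a density $f$, and the ESD of $N\rho$ converges to it weakly in probability.*

c) *For all $q$ and $\phi$ as in Definition 2.3, $\Lambda_{N\rho}(\phi)\to\Lambda_f(\phi)$ in probability.*

Numerical studies usually record ratios of gaps, which do not involve $f$.

**Corollary 2.5** (Gap ratios). *Suppose (A1) and (A2) hold. Let $\psi$ be bounded and continuous on $(0,\infty)^q$, zero elsewhere, and invariant under multiplication of all arguments by a common positive factor. Then*

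$$\frac1N\sum_{i=1}^{N-q}\psi\big(g_i(\rho),\dots,g_{i+q-1}(\rho)\big)\longrightarrow\mathbb E\,\psi(\xi_1,\dots,\xi_q)\quad\text{in probability.}$$

## 3 Supporting theorems

**Definition 3.1** (Smoothed concavity). For a bounded random matrix $X_0\in\mathbb H$ and an independent GUE matrix $G$, let $p_t$ be the density of $X_t:=X_0+\sqrt t\,G$. Define

$$W_t(X):=\frac1N\max_{A\in\mathbb H_0,\ \|A\|_F=1}\big(-\partial_A^2\log p_t(X)\big)_+.$$

The bound $W_t\le1/t$ always holds. The first theorem shows that an integrable improvement already forces sine statistics for $X_0$. It is proved in Section 4 with the heat flow transport map of [KM12], whose expansion is controlled by Hessian bounds as in [MS23].

**Theorem 3.2** (Criterion for sine statistics). *For each $N$, let $X_0\in\mathbb H$ be random with $\|X_0\|\le K$ and*

$$\mathbb E\,W_t(X_t)\le Kt^{-1/2}\quad\text{for all }t\in(0,1].\tag{3.1}$$

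*Suppose the ESD of $X_0$ converges weakly in probability to a deterministic measure $\nu$. Then $\nu$ has a density $f$, and $\Lambda_{X_0}(\phi)\to\Lambda_f(\phi)$ in probability for all $q$ and $\phi$.*

The second theorem verifies (3.1) without computing a density.

**Theorem 3.3** (Non-degenerate Gaussian images). *Let $K\ge1$, let $O\subset\mathbb X$ be open and let $F:O\to\mathbb H$ be smooth. Let $\chi:\mathbb X\to[0,1]$ be $K$-Lipschitz with compact support in $O$, and assume $\mathbb E\chi(x)^2\ge1/2$ for a Ginibre tuple $x$. Suppose the following conditions hold on $\operatorname{supp}\chi$.*

- (B1) *For each $A\in\mathbb H_0$ with $\|A\|_F=1$ there is a smooth $u:O\to\mathbb X$ with*
$$DF[u]=A,\qquad|u|\le K,\qquad\|Du\|_{\rm HS}\le K\sqrt N.$$
- (B2) *The quantity $\theta(x,G):=\max_{|a|=1}|\langle G,D^2F(x)[a,a]\rangle|$ satisfies $\mathbb E_G\,\theta(x,G)\le K$.*

*If $\tilde x$ has density proportional to $\chi(x)^2e^{-N|x|^2}$, then $X_0:=F(\tilde x)$ satisfies (3.1) with $23K^4$ in place of $K$.*

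The third theorem supplies the bounds needed to take $F=S$.

**Theorem 3.4** (Non-degeneracy of the steady state). *Let $r\ge2$, let $x$ be a Ginibre tuple and suppose (A2) holds. With high probability,*

$$\max_k\|x_k\|\le3,\qquad\|\mathcal L_x^{-1}\|_{\rm Op}\le C,\qquad c\le S(x)\le C\tag{3.2}$$

*and*

$$\sum_k\|Yx_k-x_kZ\|_F^2\ge c\|Y\|_F^2\quad\text{for all }Y\in\mathbb H_0,\ Z\in\mathbb C^{N\times N}.\tag{3.3}$$

## 4 Proof of Theorem 3.2

Let $f_t$ be the density of the free convolution of $\nu$ with the semicircle law of variance $t$ (cf. [Bia97]). Two lemmas are needed. All lemmas are proved in Section 9.

**Lemma 4.1** (Gaps of the deformed GUE). *For each fixed $t>0$, one has $\mathbb E|\Lambda_{X_t}(\phi)-\Lambda_{f_t}(\phi)|\to0$ as $N\to\infty$.*

**Lemma 4.2** (Removal of the smoothing). *If $\nu$ has a density $f$, then $\Lambda_{f_t}(\phi)\to\Lambda_f(\phi)$ as $t\to0$.*

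i) *Reduction to an invariant law.* Conjugating $X_0$ by an independent Haar unitary replaces $p_t$ with $\bar p_t(X)=\int p_t(UXU^*)\,dU$. The second logarithmic derivative of a mixture is the weighted mean of those of its components, plus a variance. Hence

$$\bar W_t(X)\bar p_t(X)\le\int(W_tp_t)(UXU^*)\,dU.$$

Integrating over $X$ shows that (3.1) is preserved. The law of $X_0$ may thus be taken unitarily invariant.

ii) *The flow.* Define

$$v_t(X):=-\frac1{2N}\nabla\log p_t(X)=\frac1{2\sqrt t}\,\mathbb E[G\mid X_t=X].\tag{4.1}$$

The heat equation $\partial_tp_t=\frac1{2N}\Delta p_t$ becomes $\partial_tp_t+\operatorname{div}(p_tv_t)=0$.

Fix $0<s<T\le1$. Since $X_0$ is bounded, $v_t$ is Lipschitz uniformly over $t\in[s,T]$. The solution of $\dot Y_t=v_t(Y_t)$ with $Y_s\sim p_s$ therefore satisfies $Y_t\sim p_t$. By (4.1), one has $\mathbb E\|Y_T-Y_s\|_F\le\sqrt{NT}$, so the Hoffman–Wielandt inequality gives

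$$\mathbb E\,\frac1N\sum_i|\lambda_i(Y_T)-\lambda_i(Y_s)|\le\sqrt T.\tag{4.2}$$

iii) *Upper bound on the growth of gaps.* The flow is injective and commutes with unitary conjugation. Thus $Y_t$ and $Y_s$ commute with the same unitaries. Almost surely, all $Y_t$ then have simple spectrum and the same ordered eigenvectors $e_1,\dots,e_N$.

Put $A=(e_ie_{i+1}^*+e_{i+1}e_i^*)/\sqrt2$ and $B=(e_ie_{i+1}^*-e_{i+1}e_i^*)/\sqrt2$. With $g_i=g_i(Y_t)$, one has $[B,Y_t]=g_iA$ and $[B,v_t(Y_t)]=\dot g_iA$. Differentiating

$$v_t(e^{\alpha B}Y_te^{-\alpha B})=e^{\alpha B}v_t(Y_t)e^{-\alpha B}$$

at $\alpha=0$ yields

$$\frac{\dot g_i}{g_i}=\langle A,Dv_t(Y_t)[A]\rangle=-\frac1{2N}\partial_A^2\log p_t(Y_t)\le\frac12W_t(Y_t).$$

For $Z:=\frac12\int_s^TW_t(Y_t)\,dt$, it follows that

$$g_i(Y_T)\le e^Zg_i(Y_s)\ \text{ for all }i,\qquad\mathbb EZ\le K\sqrt T.\tag{4.3}$$

iv) *Two-sided comparison.* The function $d(X):=\sum_ig_i(X)=\lambda_N(X)-\lambda_1(X)$ is convex. Jensen's inequality gives $\mathbb Ed(X_T)\ge\mathbb Ed(X_s)$. The differences $\Delta_i:=g_i(Y_T)-g_i(Y_s)$ thus satisfy $\mathbb E\sum_i\Delta_i\ge0$. Using (4.3), Cauchy–Schwarz and $(1-e^{-Z})^2\le Z$, one obtains

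$$\mathbb E\sum_i|\Delta_i|\le2\,\mathbb E\sum_i(\Delta_i)_+\le2\,\mathbb E\big[(1-e^{-Z})d(Y_T)\big]\le CT^{1/4}.$$

Combine this with (4.2) and let $s\to0$. For bounded Lipschitz $\phi$ and any $b\in\mathbb R$, the result is

$$\mathbb E|\Lambda_{X_0}(\phi)-b|\le\mathbb E|\Lambda_{X_T}(\phi)-b|+C_\phi T^{1/4}.\tag{4.4}$$

v) *Absolute continuity.* Let $\beta(\delta):=\limsup_N\frac1N\mathbb E\#\{i:Ng_i(X_0)<\delta\}$. Use (4.3) with $T=1$ and Markov's inequality, and let $s\to0$. For every $y>0$, this gives

$$\beta(\delta)\le\frac Ky+\limsup_N\frac1N\mathbb E\#\{i:Ng_i(X_1)\le\delta e^y\}.$$

By Lemma 4.1, the last term vanishes as $\delta\to0$. Since $y$ is arbitrary, $\beta(\delta)\to0$.

Let $I$ be a union of $n$ open intervals with total length $\ell$. At most $N\ell/\delta+n$ eigenvalues in $I$ are followed by a gap of size at least $\delta/N$. Hence $\nu(I)\le\ell/\delta+\beta(\delta)$. It follows that $\nu$ vanishes on compact null sets and so has a density $f$.

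vi) *Passing to the limit.* Take $b=\Lambda_f(\phi)$ in (4.4). Let $N\to\infty$ and then $T\to0$, using Lemmas 4.1 and 4.2. This proves the claim for bounded Lipschitz $\phi$, and these functions determine weak convergence. ∎

## 5 Proof of Theorem 3.3

i) *A conditional variance.* Fix $X$, $t\in(0,1]$, and $A,u$ as in (B1). On $O$, define

$$\mathcal U(x):=N|x|^2+\frac N{2t}\|X-F(x)\|_F^2,\qquad d\mu:=\frac{e^{-\mathcal U}dx}{\int\chi^2e^{-\mathcal U}dx}.$$

The measure $\pi:=\chi^2\mu$ is the law of $\tilde x$ given $X_t=X$. Differentiation under the integral gives

$$-\partial_A^2\log p_t(X)=\frac Nt-\frac{N^2}{t^2}\operatorname{Var}_\pi\langle A,F\rangle.\tag{5.1}$$

Also set

$$\alpha(X):=\int\theta\Big(x,\frac{X-F(x)}{\sqrt t}\Big)d\pi,\qquad b(X):=\int|\nabla\chi|^2d\mu.$$

By (B2) and Fubini's theorem,

$$\mathbb E\,\alpha(X_t)\le K,\qquad\mathbb E\,b(X_t)=\frac{\mathbb E|\nabla\chi(x)|^2}{\mathbb E\chi(x)^2}\le2K^2.\tag{5.2}$$

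ii) *Integration by parts.* For a vector field $w$ with compact support in $O$, write $\delta w:=\langle w,\nabla\mathcal U\rangle-\operatorname{div}w$. The standard identities

$$\int\partial_w\varphi\,d\mu=\int\varphi\,\delta w\,d\mu,\qquad\int(\delta w)^2d\mu=\int\Big(\langle w,\nabla^2\mathcal U\,w\rangle+\operatorname{tr}\big((Dw)^2\big)\Big)d\mu\tag{5.3}$$

hold for smooth $w,\varphi$. They extend to Lipschitz $w$ by mollification.

Insert $w=\chi^2u$ and $\varphi=\langle A,F\rangle-\int\langle A,F\rangle d\pi$ into the first identity. Since $\partial_u\varphi=1$ and $\delta(\chi^2u)=\chi\,(\delta(\chi u)-\partial_u\chi)$, Cauchy–Schwarz gives the Cramér–Rao bound

$$\operatorname{Var}_\pi\langle A,F\rangle\ge\frac1I,\qquad I:=\int\big(\delta(\chi u)-\partial_u\chi\big)^2d\mu.$$

By (5.1) and the inequality $y-y^2/I\le I-y$, one concludes

$$-\partial_A^2\log p_t(X)\le I-\frac Nt.\tag{5.4}$$

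iii) *Bounding $I$.* Condition (B1) gives

$$\langle u,\nabla^2\mathcal U\,u\rangle=2N|u|^2+\frac Nt-\frac Nt\langle X-F,D^2F[u,u]\rangle$$

and $\|D(\chi u)\|_{\rm HS}^2\le2K^2N\chi^2+2K^2|\nabla\chi|^2$. The second identity in (5.3) then yields

$$\int(\delta(\chi u))^2d\mu\le\frac Nt+NK^2\big(4+\alpha t^{-1/2}+2b\big).$$

Apply $(y+y')^2\le(1+\sqrt t)y^2+(1+t^{-1/2})y'^2$ to the integrand of $I$. This shows

$$I\le\frac Nt+\frac N{\sqrt t}\big(1+8K^2+2K^2\alpha+6K^2b\big).$$

The right-hand side does not depend on $A$, so (5.4) and (5.2) prove the theorem. ∎

## 6 Proof of Theorem 1.1

The following lemma is a simple instance of the Khintchine inequalities for free products (cf. [RX06]). Its leading constant is essential here.

**Lemma 6.1** (Contraction on free inputs). *If $Y=Y^*$ is free from $\mathcal A$ and $\tau(Y)=0$, then*

$$\|\mathcal EY\|_2\le r^{-1/2}\|Y\|_2,\qquad\|\mathcal EY\|\le r^{-1}\|Y\|+C\|Y\|_2,$$

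*where $\|Y\|_2^2=\tau(Y^2)$.*

i) *Decoupling the iterates.* This step uses the gauge symmetry of circular elements, which [Zav26] applies to a related recursion.

Let $w$ be a Haar unitary free from $\mathcal A$. A Ginibre tuple is invariant under left multiplication by a common unitary. By asymptotic freeness, $(h,wz_1,\dots,wz_r)$ and $(h,z_1,\dots,z_r)$ therefore have the same $*$-distribution.

This substitution fixes $J$ and turns $\mathcal E$ into $w\mathcal E(\cdot)w^*$. The sequence $(\sigma_m)_m$ thus has the joint distribution of $(\mathcal E_1\cdots\mathcal E_m(1))_m$, where $\mathcal E_j$ is built from $w^jhw^{-j}$ and $w^jz_kw^{-j}$. The algebras $w^j\mathcal Aw^{-j}$ are free.

Consequently, $\sigma_{m+1}$ is distributed as $\mathcal E$ applied to a copy of $\sigma_m$ which is free from $\mathcal A$. The same holds for the differences $D_m:=\sigma_{m+1}-\sigma_m$.

ii) *Convergence.* One has $\tau(D_m)=0$ by (1.3). Lemma 6.1 gives $\|D_m\|_2\le Cr^{-m/2}$ and then

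$$\|D_{m+1}\|\le r^{-1}\|D_m\|+Cr^{-m/2}.$$

Hence $\|D_m\|\le Cr^{-m/2}$. The limit $\sigma$ exists, satisfies $\|\sigma-\sigma_m\|\le Cr^{-m/2}$ and is fixed by $\mathcal E$.

iii) *Lower bound.* Suppose $\sigma_m$ has spectral mass at least $\alpha$ in $[\epsilon,\infty)$, where $r\alpha\ne1$. Realize its free copy in a diffuse algebra. The copy then dominates $\epsilon p$ for a projection $p$ of trace $\alpha$ which is free from $\mathcal A$.

Restricting the integral in $\mathcal R$ to $[0,s_0]$ with $s_0\le1$ gives

$$\mathcal E(p)\ge s_0\big(\mathcal T(p)-Cs_0\big).$$

By the Marchenko–Pastur law, $\mathcal T(p)$ has mass $\min(1,r\alpha)$ in $[(\sqrt{r\alpha}-1)^2/r,\infty)$. Choose $s_0$ small. Then $\sigma_{m+1}$ has mass at least $\min(1,r\alpha)$ in $[\epsilon',\infty)$, where $\epsilon'>0$ depends only on $\epsilon,\alpha,r,\kappa$.

Since $\tau(\sigma_m)=1$ and $0\le\sigma_m\le C$, the initial hypothesis holds for every $m$ with $\epsilon=\frac12$ and $\alpha=\frac34r^{-j}$, for some $j=j(r,\kappa)$. Iterating $j+1$ times shows $\sigma_m\ge c$ for all $m>j$. Thus $\mathcal R(\sigma)\ge c\mathcal R(\Gamma/4)=c/4$. Together with (1.3), this proves (a).

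iv) *Polynomial approximation.* With $\mathcal J(Y):=JY+YJ^*$, one has $\mathcal R=\int_0^\infty e^{-s\mathcal J}ds$ and $\|e^{-s\mathcal J}\|\le e^{-cs}$. For $T\ge1$ and a large constant $C_1$, the map

$$\mathcal R_T:=\int_0^T\sum_{j\le C_1T}\frac{(-s\mathcal J)^j}{j!}\,ds$$

satisfies $\|\mathcal R-\mathcal R_T\|\le Ce^{-cT}$. The polynomial $P_m:=\mathcal R_T(\mathcal T\mathcal R_T)^m(1)$ therefore differs from $\mathcal R(\sigma_m)$ by at most $C^me^{-cT}$.

Taking $T$ to be a large multiple of $m$ gives the required degree and coefficient bounds. It also gives (1.4), because $\mathcal L$ is bounded and annihilates $\mathcal R(\sigma)$. ∎

## 7 Proof of Theorem 3.4

Two lemmas connect the free model with finite matrices. In the first, $h_N$ is free from $z$ and has the ESD of $H_N$ as its distribution.

**Lemma 7.1** (Spectra of slowly growing polynomials). *Let $P=P^{(N)}$ be self-adjoint $*$-polynomials of degree $o(\log N)$ with coefficients bounded by $N^{o(1)}$. With high probability,*

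$$\operatorname{sp}P(H_N,x)\subset\operatorname{sp}P(h_N,z)+[-N^{-1/8},N^{-1/8}].$$

**Lemma 7.2** (Expansion). *The bound (3.3) holds with high probability.*

The proof constructs a positive definite near-solution and uses it as a weight to locate the true solution. Positive weights play a similar role in stability arguments for self-consistent equations (cf. Theorem 3.2 in [Dei26]).

i) *The near-solution.* It is standard that $\max_k\|x_k\|\le3$ with high probability. Let $m=\lceil(\log N)^{1/3}\rceil$ and $\tilde S:=P_m(H,x)$. Apply Theorem 1.1 with $h=h_N$, and Lemma 7.1 to the polynomials $P_m$ and $\mathcal L(P_m)$. With high probability,

$$c\le\tilde S\le C,\qquad\|\mathcal L_x\tilde S\|\le\epsilon:=(\log N)^{-2}.\tag{7.1}$$

Assume these bounds and (3.3) for the rest of the proof.

ii) *Exponential relaxation.* For $Y\in\mathbb H$, expanding (1.2) gives

$$\mathcal L_x^*(Y^2)-\{Y,\mathcal L_x^*Y\}=\frac1r\sum_k[Y,x_k]^*[Y,x_k].$$

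Let $Y_t:=e^{t\mathcal L_x^*}Y-a_t$, with the scalar $a_t$ chosen so that $\operatorname{tr}(\tilde SY_t)=0$. This choice minimizes $V(t):=\operatorname{tr}(\tilde SY_t^2)$ over scalar shifts. By (7.1), the quantities $V(t)$, $\|Y_t\|_F^2$ and $\|Y_t^\circ\|_F^2$ are comparable. Since $\mathcal L_x^*(1)=0$, one finds

$$\dot V=\operatorname{tr}\big((\mathcal L_x\tilde S)Y_t^2\big)-\frac1r\sum_k\operatorname{tr}\big(\tilde S[Y_t,x_k]^*[Y_t,x_k]\big)\le(C\epsilon-c)V,$$

where (3.3) was used with both matrices equal to $Y_t^\circ$.

For large $N$, this gives $\|Y_t^\circ\|_F\le Ce^{-ct}\|Y^\circ\|_F$. By duality,

$$\|e^{t\mathcal L_x}Z\|_F\le Ce^{-ct}\|Z\|_F\quad\text{for all }Z\in\mathbb H_0.\tag{7.2}$$

Integration over $t$ proves $\|\mathcal L_x^{-1}\|_{\rm Op}\le C$.

iii) *Stability in the spectral norm.* By (7.1), one has $\pm\mathcal L_x\tilde S\le C\epsilon\tilde S$. Apply the positive map $e^{t\mathcal L_x}$ and integrate to get

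$$e^{-C\epsilon t}\tilde S\le e^{t\mathcal L_x}\tilde S\le e^{C\epsilon t}\tilde S.$$

On the other hand, (7.2) implies

$$\Big\|e^{t\mathcal L_x}\tilde S-\frac{\operatorname{tr}\tilde S}{N}S\Big\|_F=\big\|e^{t\mathcal L_x}\mathcal L_x^{-1}(\mathcal L_x\tilde S)\big\|_F\le C\sqrt Ne^{-ct}.$$

Take $t$ to be a large multiple of $\log N$. Then $\epsilon t\to0$, and so $\|\tilde S-\frac1N(\operatorname{tr}\tilde S)S\|\to0$. With (7.1), this proves $c\le S\le C$. ∎

## 8 Proof of Theorem 2.4

Until part (vi), $x$ is a Ginibre tuple. Statement (a) is then contained in Theorem 3.4.

i) *The limiting ESD.* Fix a large $m$ and let $S_m$ be the multiple of $P_m(H,x)$ with trace $N$. On the event (3.2), one has $\|S-S_m\|_F\le C\|\mathcal L_xS_m\|_F$.

By asymptotic freeness (cf. Theorem 5.4.5 in [AGZ10]), $(H,x)$ converges in $*$-distribution to $(h,z)$ in probability. Hence (1.4) shows $N^{-1/2}\|S-S_m\|_F\le Cr^{-m/2}$ with high probability. The ESD of $S_m$ converges to the law of an element within $Cr^{-m/2}$ of $S_\infty$.

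Use the Hoffman–Wielandt inequality and let $m\to\infty$. The ESD of $S$ then converges to the law of $S_\infty$.

ii) *The cutoff.* Let $\partial_a$ denote the derivative in $x$ along $a\in\mathbb X$. Define $\mathcal M:\mathbb X\to\mathbb H_0$ by $\mathcal Ma:=(\partial_a\mathcal L_x)S$. Differentiating $\mathcal L_xS=0$ gives

$$DS=-\mathcal L_x^{-1}\mathcal M.\tag{8.1}$$

The adjoint of $\mathcal M$ is

$$(\mathcal M^*Y)_k=\frac1r\big(2Yx_kS-x_k\{S,Y\}\big)=\frac2r(Yx_k-x_kZ)S,\qquad Z:=\tfrac12\{S,Y\}S^{-1}.$$

Let $\Omega$ be the compact set on which (3.2) and (3.3) hold. On $\Omega$, the last formula shows $\mathcal M\mathcal M^*\ge c$.

Suppose $y\in\Omega$ and $|x-y|\le\epsilon_0$ for a small constant $\epsilon_0$. Then $\|\mathcal L_x-\mathcal L_y\|_{\rm Op}\le C\epsilon_0$, so $\mathcal L_x^{-1}$ stays bounded. Moreover,

$$\|S(x)-S(y)\|_F=\|\mathcal L_x^{-1}(\mathcal L_x-\mathcal L_y)S(y)\|_F\le C|x-y|.\tag{8.2}$$

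Thus $\mathcal M$ changes by at most $C\epsilon_0$ in operator norm. On the open $\epsilon_0$-neighborhood $O$ of $\Omega$, one therefore has

$$\|x_k\|,\ \|S\|,\ \|\mathcal L_x^{-1}\|_{\rm Op},\ \|\mathcal M\|_{\rm Op},\ \|(\mathcal M\mathcal M^*)^{-1}\|_{\rm Op},\ \|DS\|_{\rm Op}\le C.\tag{8.3}$$

Choose a $C$-Lipschitz cutoff $\chi$ which equals one within distance $\epsilon_0/4$ of $\Omega$ and vanishes beyond distance $\epsilon_0/2$.

iii) *Verification of (B1).* Set

$$Y:=-(\mathcal M\mathcal M^*)^{-1}\mathcal L_xA,\qquad u:=\mathcal M^*Y.$$

By (8.1) and (8.3), $DS[u]=A$ and $\|Y\|_F+|u|\le C$. Differentiation gives

$$\partial_au=(\partial_a\mathcal M^*)Y-\mathcal M^*(\mathcal M\mathcal M^*)^{-1}\Big[(\partial_a\mathcal L_x)A+(\partial_a\mathcal M)u+\mathcal M(\partial_a\mathcal M^*)Y\Big].$$

Each of $(\partial_a\mathcal M^*)Y$, $(\partial_a\mathcal L_x)A$ and $(\partial_a\mathcal M)u$ is a sum of at most $C$ terms $B_1\,b(a)\,B_2$, with $b(a)\in\{a_k,a_k^*,DS[a]\}$.

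In each term, one of $B_1,B_2$ contains a factor $Y$, $A$, $u_k$ or $u_k^*$ and has Frobenius norm at most $C$. The other has spectral norm at most $C$. The map $b\mapsto B_1bB_2$ thus has Hilbert–Schmidt norm

$$\sqrt2\,\|B_1\|_F\|B_2\|_F\le C\sqrt N.$$

All remaining maps are bounded by (8.3), so $\|Du\|_{\rm HS}\le C\sqrt N$.

iv) *Verification of (B2).* A second differentiation of $\mathcal L_xS=0$ gives

$$\langle G,D^2S[a,a]\rangle=-\big\langle\tilde G,\ 2(\partial_a\mathcal L_x)DS[a]+(\partial_a^2\mathcal L_x)S\big\rangle,\qquad\tilde G:=(\mathcal L_x^{-1})^*G^\circ.$$

Each product in the second argument has two factors of Frobenius norm at most $C|a|$, and its third factor has bounded spectral norm. Its trace norm is therefore at most $C|a|^2$. This shows $\theta(x,G)\le C\|\tilde G\|$.

For fixed $x$ and a unit vector $v$, the variable $v^*\tilde Gv$ is centered Gaussian with variance at most $C/N$. The unit sphere of $\mathbb C^N$ has a $\frac14$-net with at most $9^{2N}$ points, and $\|\tilde G\|\le2\max|v^*\tilde Gv|$ over this net. Hence $\mathbb E_G\|\tilde G\|\le C$.

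v) *Application of Theorems 3.2 and 3.3.* Since $\chi(x)=1$ with high probability, the total variation distance between the laws of $x$ and $\tilde x$ tends to zero. Theorem 3.3 and part (i) show that $X_0=S(\tilde x)$ satisfies the hypotheses of Theorem 3.2. This proves (b) and (c).

vi) *Traceless jump operators.* For $\eta\in[0,1]$, define $(T_\eta x)_k:=x_k^\circ+\eta\,(\operatorname{tr}x_k)/N$. Put $\zeta^2:=\sum_k|\operatorname{tr}x_k|^2$, so that $\mathbb E\zeta^2=r$ and $|T_\eta x-T_{\eta'}x|=|\eta-\eta'|\zeta/\sqrt N$.

With high probability, $\chi(T_\eta x)=1$ for all $\eta$. Then (8.3) gives

$$\sum_i\big|\lambda_i(S(T_\eta x))-\lambda_i(S(T_0x))\big|\le\sqrt N\,\|S(T_\eta x)-S(T_0x)\|_F\le C\eta\zeta.\tag{8.4}$$

In particular, (a) and (b) hold for every $\eta$.

For fixed $\eta>0$, part (v) applies to $F=S\circ T_\eta$, with cutoff $\chi\circ T_\eta$ and vector field $T_\eta^{-1}u\circ T_\eta$. Thus (c) holds for $S(T_\eta x)$. By (8.4), replacing $\eta$ with $0$ changes $\Lambda(\phi)$ by at most $C_\phi\eta\zeta$ for bounded Lipschitz $\phi$. Letting $\eta\to0$ proves (c) for $S(T_0x)$. ∎

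### 8.1 Proof of Corollary 2.5

Every subsequence has a further subsequence along which (A3) holds for some $h$. The limit measure $\Lambda_f$ is concentrated where all gaps are positive, and $\psi$ is continuous there. Theorem 2.4 (c) therefore extends to $\psi$. By scale invariance, the limit equals $\mathbb E\psi(\xi_1,\dots,\xi_q)$ for every $f$. ∎

## 9 Proofs of Lemmas

### 9.1 Proof of Lemma 4.1

By conditioning and passing to subsequences, $X_0$ may be taken deterministic. Theorem 1 of [Shc09] states the following. If the ESDs of deterministic matrices $X_0$ converge weakly to a compactly supported measure and $f_t(\lambda)>0$, then the correlation functions of $\{N(\lambda_i(X_t)-\lambda)\}_i$ converge locally uniformly to those of the sine process with intensity $f_t(\lambda)$. The point processes then converge in law.

Assume $0\le\phi\le1$ and define

$$y_{N,L}(\lambda):=\frac1L\sum_{\substack{i\le N-q\\ \lambda_i\in[\lambda,\lambda+L/N)}}\phi(\lambda_i,Ng_i,\dots,Ng_{i+q-1}),$$

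so that $\int y_{N,L}\,d\lambda=\Lambda_{X_t}(\phi)$. Let $y(\lambda)\le f_t(\lambda)$ be the integrand in $\Lambda_{f_t}(\phi)$.

The sine process is ergodic (cf. [Sos00]). Hence $\mathbb E(y(\lambda)-y_{N,L}(\lambda))_+\to0$ when $N\to\infty$ and then $L\to\infty$. Dominated convergence gives

$$\mathbb E\big(\Lambda_{f_t}(\phi)-\Lambda_{X_t}(\phi)\big)_+\to0.$$

Apply this also to $1-\phi$. Since $\Lambda_{X_t}(1)\le1=\Lambda_{f_t}(1)$, the negative part tends to zero as well. ∎

### 9.2 Proof of Lemma 4.2

Let $m(w)=\int(y-w)^{-1}d\nu(y)$. By [Bia97], if $\operatorname{Im}w>0$ and $w-tm(w)=\lambda\in\mathbb R$, then $f_t(\lambda)=\operatorname{Im}m(w)/\pi$.

For almost every $\lambda$ with $f(\lambda)>0$, the function $m$ has a non-tangential limit $m(\lambda)$ with imaginary part $\pi f(\lambda)$. On any small closed disc around $m(\lambda)$, the maps $v\mapsto m(\lambda+tv)$ converge uniformly to $m(\lambda)$ as $t\to0$. They therefore have fixed points $v_t\to m(\lambda)$.

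Taking $w=\lambda+tv_t$ shows $f_t\to f$ almost everywhere on $\{f>0\}$. Scheffé's argument gives convergence in $L^1$, and the claim follows by dominated convergence. ∎

### 9.3 Proof of Lemma 6.1

Write $\mathcal E(Y)=\int a_\alpha Ya_\alpha^*\,d\alpha$ with $\alpha=(k,s)$ and $a_\alpha=r^{-1/2}z_ke^{-sJ}$. Let $\gamma$ be the positive operator on $\mathbb C^r\otimes L^2(\mathbb R_+)$ with kernel $\tau(a_\alpha^*a_\beta)$. It has trace one by (1.3).

Sign changes and permutations of the $z_k$ fix $J$ and preserve the joint distribution. Thus $\gamma$ is a direct sum of $r$ equal blocks, which gives

$$\|\gamma\|\le1/r\quad\text{and}\quad\operatorname{tr}\gamma^2\le1/r.$$

Freeness implies $\tau(YbYb')=\tau(Y^2)\tau(b)\tau(b')$ for $b,b'\in\mathcal A$. Hence $\|\mathcal EY\|_2^2=\operatorname{tr}(\gamma^2)\|Y\|_2^2$, proving the first bound.

For the second, represent $\mathcal A$ and $Y$ on the free product Hilbert space. Let $1-P$ project onto the span of reduced words beginning with a letter from $\mathcal A$. Then

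$$PbP=\tau(b)P\ \text{ for }b\in\mathcal A,\qquad(1-P)Y(1-P)=0,\qquad\|Y(1-P)\|=\|Y\|_2.$$

Therefore $Y=PYP+Y'$, where $Y'$ is off-diagonal and $\|Y'\|=\|Y\|_2$.

The row operator $R=(a_\alpha P)_\alpha$ satisfies $RR^*=\mathcal E(P)$ and $R^*R=\gamma\otimes P$. Thus $\|\mathcal E(P)\|\le1/r$, and positivity of $\mathcal E$ yields

$$\|\mathcal EY\|\le\|\mathcal E(P)\|\,\|Y\|+\|\mathcal E(1)\|\,\|Y'\|\le r^{-1}\|Y\|+C\|Y\|_2.\qquad∎$$

### 9.4 Proof of Lemma 7.1

The main theorem of [BBH23] concerns a Hermitian $(D\times D)$-matrix $X=A_0+\sum_j\omega_jA_j$ with independent standard normal $\omega_j$. Let $X_{\rm free}=A_0\otimes1+\sum_jA_j\otimes s_j$ for free standard semicircular $s_j$. Put $\varsigma^2=\|\sum_jA_j^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $X$. With probability at least $1-e^{-t^2}$,

$$\operatorname{sp}X\subset\operatorname{sp}X_{\rm free}+C\big(\sqrt{v\varsigma}\,(\log D)^{3/4}+vt\big)[-1,1].\tag{9.1}$$

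This is combined with a linearization, following the method of [HT05]. Let $d$ be the degree of $P$. There are $N^{o(1)}$ words of length at most $d$ in the letters $H,x_k,x_k^*$. Index a block matrix $\mathbf N$ by these words. Place the letter $y$ in position $(yw,w)$ whenever $w$ has length less than $d$, and zeros elsewhere.

Then $(1-\mathbf N)^{-1}=\sum_{j\le d}\mathbf N^j$ has the word $w$ in position $(w,\emptyset)$. If $\mathbf p$ is the row of coefficients of $P$ and $\mathbf e$ is the unit column at $\emptyset$, the pencil

$$\mathbf L_\lambda:=\begin{pmatrix}\lambda&\mathbf p\\\mathbf e&1-\mathbf N\end{pmatrix}$$

has Schur complement $\lambda-P$. For real $\lambda$ at distance at least $N^{-1/8}$ from $\operatorname{sp}P(h_N,z)$, block inversion gives $\|\mathbf L_\lambda(h_N,z)^{-1}\|\le N^{1/8+o(1)}$.

The Hermitian dilation of $\mathbf L_\lambda(H,x)$ has $\varsigma\le N^{o(1)}$ and $v\le N^{-1/2+o(1)}$. Matrices with free circular entries are circular and free from the constant matrices (cf. [VDN92]). Its free model is therefore the dilation of $\mathbf L_\lambda(h_N,z)$.

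By (9.1) with $t=\log N$, the smallest singular value of $\mathbf L_\lambda(H,x)$ exceeds $N^{-1/5}$ with probability at least $1-e^{-(\log N)^2}$. Take a union bound over an $N^{-1}$-net of the admissible $\lambda\in[-N,N]$. This excludes all such $\lambda$ from the spectrum of $P(H,x)$. Finally, $\|P(H,x)\|\le N^{o(1)}$ with high probability. ∎

### 9.5 Proof of Lemma 7.2

The bound is reduced to an isoperimetric estimate for projections, as for quantum expanders (cf. [Has07]).

Let $\mathbf x$ be the $(2N\times N)$-matrix obtained by stacking $x_1$ and $x_2$. With high probability its singular values lie in $[\frac13,3]$, which is assumed below. Put $V=\mathbf x(\mathbf x^*\mathbf x)^{-1/2}$ and $P=VV^*$, and write $\hat Y:=1_2\otimes Y$.

i) *Projections.* The first claim is that, for some $\epsilon>0$ and with high probability,

$$\|(1-\hat\Pi)P\hat\Pi\|_F^2\ge\epsilon^2k\quad\text{for all projections }\Pi\text{ of rank }1\le k\le N/2.\tag{9.2}$$

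Suppose (9.2) fails for $\Pi$. Its left-hand side equals $\operatorname{tr}B(1-B)$ for $B=V^*\hat\Pi V$. Let $E_1$ be the spectral subspace $\{B>\frac12\}$, which has dimension $l\le2k$, and let $E_0=E_1^\perp$. Then

$$\|(1-\hat\Pi)V|_{E_1}\|_F^2+\|\hat\Pi V|_{E_0}\|_F^2\le2\operatorname{tr}B(1-B)\le2\epsilon^2k.$$

The orthogonal projections $\Pi_j$ onto $(\mathbf x^*\mathbf x)^{-1/2}E_j$ consequently satisfy

$$\|(1-\hat\Pi)\mathbf x\Pi_1\|_F^2+\|\hat\Pi\mathbf x\Pi_0\|_F^2\le C\epsilon^2k.\tag{9.3}$$

By [Sza98], the projections of rank $j$ have an $\epsilon$-net in spectral norm with at most $(C/\epsilon)^{2j(N-j)}$ elements. Replace $\Pi,\Pi_1,\Pi_0$ by net points. Each change has rank at most $4k$, so (9.3) persists with a larger $C$. For fixed $k,l$, there are at most $(C/\epsilon)^{2n'}$ triples of net points, where

$$n'=k(N-k)+2l(N-l).$$

For a fixed triple, $N$ times the left-hand side of (9.3) is a sum of

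$$n=2(N-k)l+2k(N-l)\in[2kN,6kN]$$

independent standard exponential variables. The probability of (9.3) is thus at most $(C\epsilon^2kN)^n/n!\le(C\epsilon^2)^n$. Since

$$n-n'=k(N-k)+2(k-l)^2\ge kN/2,$$

the union bound for fixed $k,l$ is at most $(C\epsilon)^{kN}$. Summation over $k,l$ proves (9.2) for small $\epsilon$.

ii) *General matrices.* Let $Y\in\mathbb H_0$ have eigenvalues $y_i$ and eigenvectors $e_i$. Define

$$w_{ij}:=\|(1_2\otimes e_ie_i^*)P(1_2\otimes e_je_j^*)\|_F^2.$$

These weights are symmetric with row sums at most $2$. By (9.2), every set of $k\le N/2$ indices has boundary weight at least $\epsilon^2k$. The discrete Cheeger inequality (cf. [SJ89]) gives

$$\|(1-P)\hat YP\|_F^2=\sum_{i<j}w_{ij}(y_i-y_j)^2\ge\frac{\epsilon^4}4\|Y\|_F^2.$$

Since $(1-P)\mathbf x=0$, every $Z$ satisfies

$$\|\hat Y\mathbf x-\mathbf xZ\|_F\ge\|(1-P)\hat Y\mathbf x\|_F\ge\tfrac13\|(1-P)\hat YP\|_F.$$

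This proves (3.3). ∎

## List of symbols

| Symbol | Meaning |
|---|---|
| $\mathcal E,\mathcal R,\mathcal T$ | completely positive maps of the free model (Subsection 1.2) |
| $f,\ f_t$ | limiting density and its semicircular smoothing (Theorem 2.4, Section 4) |
| $g_i(X)$ | gap after the $i$-th eigenvalue of $X$ |
| $\mathbb H,\ \mathbb H_0,\ \mathbb X$ | Hermitian matrices, traceless Hermitian matrices, tuples of jump operators |
| $\mathcal L_x$ | Lindblad generator (1.2) |
| $\Lambda_X,\ \Lambda_f$ | empirical and limiting gap statistics (Definition 2.3) |
| $S,\ S_\infty$ | rescaled steady state $N\rho$ and its free limit (Theorem 1.1) |
| $W_t$ | smoothed concavity (Definition 3.1) |
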